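\documentclass[reqno, 10pt]{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\no}{\noindent}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Tightness and tails of voter model interfaces]{The exact tightness condition and tail asymptotics for one-dimensional voter model interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the interface of the voter model on $\{0,1\}^{\ZZ}$ with kernel $p(\cdot)$ is tight if and only if $p(\cdot)$ has finite second moment, closing the gap left by Belhaouari, Mountford and Valle. For every such kernel which is not nearest neighbour, the probability that the equilibrium interface is longer than $M$ is of order $M^{-1}\sum_x x^2(|x|\wedge M)p(x)$, and we find its exact asymptotics. No further moment or regularity assumption is made.
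\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $p(\cdot)$ be a probability kernel on $\ZZ$ which is irreducible, in the sense that the support of $\tilde p(x)=(p(x)+p(-x))/2$ generates $\ZZ$. In the associated voter model $(\eta_t:t\ge0)$ on $\{0,1\}^{\ZZ}$, each site $x$ replaces its opinion by that of the site $y$ at rate $p(y-x)$. The model goes back to \cite{CS} and \cite{HL}, and \cite{L} contains the background material.

Unless otherwise stated, the process starts from the Heaviside configuration $\eta_0=\one_{(-\infty,0]}$. For a configuration $\eta$ put
$$
r=\sup\{x:\eta(x)=1\},\qquad l=\inf\{x:\eta(x)=0\},\qquad W=r-l+1 .
$$
Then $W_t=W(\eta_t)$ is the \emph{interface size} at time $t$. We always assume $\sum_x|x|p(x)<\infty$, since otherwise the interface is not even finite (see \cite{BMV}). We assume neither symmetry nor zero mean.

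Cox and Durrett \cite{CD} proved that $(W_t)_{t\ge0}$ is tight if $p(\cdot)$ has finite third moment. Belhaouari, Mountford and Valle \cite{BMV} proved that a finite second moment is enough, and that tightness fails if $\sum_x|x|^cp(x)=\infty$ for some $c<2$. Sturm and Swart \cite{SS} gave a short proof of the sufficiency, which Sun, Swart and Yu \cite{SSY} extended to biased models. These results leave undecided the kernels with infinite second moment whose lower moments are all finite, such as $p(x)\propto|x|^{-3}$. Our first result decides all of them.

\begin{thm}\label{thm1}
The random variables $(W_t)_{t\ge0}$ are tight if and only if $\sum_xx^2p(x)<\infty$. If $\sum_xx^2p(x)=\infty$, then $W_t\to\infty$ in probability.
\end{thm}

When the interface is tight, the process modulo translations has an equilibrium distribution $\nu$, and the next question is the size of its tail. For nearest neighbour kernels $W_t\equiv0$. For the others, Belhaouari, Mountford, Sun and Valle \cite{BMSV} proved that $\nu(W>M)\ge c/M$, with a matching upper bound if some moment of order larger than $3$ is finite. For heavier tails they obtained larger lower bounds. We find the order of the tail for every kernel. Let
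$$
\sigma^2=\sum_xx^2p(x),\qquad \Phi(M)=\sum_xx^2(|x|\wedge M)\,p(x),\qquad \delta(M)=\frac{\Phi(M)}{M}.
$$
We write $A_M\approx B_M$ if $A_M/B_M$ is bounded away from $0$ and $\infty$ for large $M$, and $A_M\sim B_M$ if this ratio tends to one.

\begin{thm}\label{thm2}
If $\sigma^2<\infty$ and $p(\cdot)$ is not nearest neighbour, then
$$
\sup_{t\ge0}\PP(W_t>M)\ \approx\ \nu(W>M)\ \approx\ \delta(M).
$$
\end{thm}

The equilibrium tail can in fact be computed asymptotically. Let $a(y)=\sum_{n\ge0}(\tilde p^{*n}(0)-\tilde p^{*n}(y))$ be the potential kernel of $\tilde p$, and put
$$
\psi(y)=\sum_x(|x|-|y|)^+p(x),\qquad
K(y)=\frac{3\sqrt3}{\pi}\ \mathrm{p.v.}\!\int_0^y\frac{ds}{1-s^6}-\frac12\one_{y>1}.
$$
The function $K$ is continuous on $(0,\infty)$ except for a logarithmic singularity at $1$. It satisfies $K(y)\sim3\sqrt3\,y/\pi$ as $y\to0$ and $K(y)\to1$ as $y\to\infty$.

\begin{thm}\label{thm3}
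Suppose that $\sigma^2<\infty$ and that $p(\cdot)$ is not nearest neighbour.
\begin{enumerate}
\item[\textbf{(a)}] If $\sum_x|x|^3p(x)<\infty$, then
$\displaystyle\ \nu(W>M)\sim\frac{3\sqrt3}{\pi M}\sum_{y\ge1}a(y)\psi(y)$.
\item[\textbf{(b)}] If $\sum_x|x|^3p(x)=\infty$, then
$\displaystyle\ \nu(W>M)\sim\frac1{\sigma^2}\int_0^\infty K(y/M)\,\psi(y)\,dy$.
\end{enumerate}
\end{thm}

\begin{remark}
Let $\bar p(x)=\sum_{|z|\ge x}p(z)$, and suppose that $\bar p$ is regularly varying of index $-\gamma$ with $2<\gamma<3$. Then \textbf{(b)}, Karamata's theorem and the formula $\mathrm{p.v.}\int_0^\infty y^{s-1}(1-y^6)^{-1}dy=\frac\pi6\cot\frac{\pi s}6$ give
$$
\nu(W>M)\sim\frac{\sin((\gamma-1)\pi/6)}{(\gamma-1)(\gamma-2)\sin((3-\gamma)\pi/6)}\ \frac{M^2\,\bar p(M)}{\sigma^2}.
$$
When $\sigma^2=\infty$ we do not determine the rate at which $W_t$ grows.
\end{remark}

Let us recall the Markov chain point of view of \cite{CD}. Modulo translations, $(\eta_t)$ is a nonexplosive chain on a countable set. The class $\hh$ of $\eta_0$ can be reached from every state, by repeatedly flipping the rightmost one or the leftmost zero. So the chain is irreducible on the states accessible from $\hh$. Only finitely many states have $W\le M$. Hence either the chain is positive recurrent and $(W_t)$ is tight, or $W_t\to\infty$ in probability. In the first case the law of the chain converges to $\nu$ and, by invariance of $\nu$, is at all times bounded by $\nu/\nu(\hh)$. Thus for every translation invariant $f\ge0$,
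\begin{equation}\label{eq:nu}
\sup_t\EE f(\eta_t)\le\frac{\EE_\nu f}{\nu(\hh)}\qquad\textrm{and}\qquad\lim_{t\to\infty}\EE f(\eta_t)=\EE_\nu f .
\end{equation}

We use the Harris construction. Take independent Poisson processes $\mathcal N^{x,y}$ of rates $p(y-x)$, and let $x$ copy $y$ at each mark of $\mathcal N^{x,y}$. Given $t$, let $X^x_s$, $0\le s\le t$, be the site at time $t-s$ from which the opinion of $x$ at time $t$ descends. The $X^x$ are coalescing random walks with kernel $p(\cdot)$, adapted to the $\sigma$-fields $\mathcal F_s$ generated by the marks in $[t-s,t]$, and $\eta_t(x)=\eta_{t-s}(X^x_s)$. The difference $Z^k_s=X^k_s-X^0_s$ is absorbed at $0$, and elsewhere has generator
$$
Lf(j)=\sum_xp(x)\,[f(j+x)+f(j-x)-2f(j)].
$$
If $G$ is an event depending on the marks and $G+m$ is its translate by $m$, translation invariance gives
\begin{equation}\label{eq:dual}
\sum_m\PP\big(\eta_t(m)=0,\ \eta_t(m+k)=1,\ G+m\big)=\EE\big[(Z^k_t)^-;G\big].
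\end{equation}
The \emph{reflection} $\eta\mapsto1-\eta(1-\cdot)$ preserves $\eta_0$ and $W$, and replaces $p(\cdot)$ by $p(-\cdot)$.

\medskip

We now discuss the proofs. In \cite{BMV}, tightness is disproved by finding scales at which the interface is large with probability bounded away from zero, because two dual walks both make long jumps. For $p(x)\propto|x|^{-3}$ such jumps become rare on the natural time scale, and the effects of all scales have to be added. We add them in the mean return time to $\hh$. A long jump plants an isolated opinion deep in the opposite phase, a mechanism pointed out in \cite{BMSV}, and we estimate how long this delays the return.

As in \cite{CD}, \cite{BMV} and \cite{SS}, our upper bounds come from counting inversions, that is, zeros to the left of ones. The new ingredient is the following estimate for the right hand side of (\ref{eq:dual}). It allows us to count only the inversions which involve an end point of the interface.

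\begin{prop}\label{prop1}
Suppose that $\sigma^2<\infty$. There is a constant $C$ such that for all $k\ge1$ and $0<s\le t$, every stopping time $\kappa$ and every $G\in\mathcal F_s$ contained in $\{\kappa>s\}$,
$$
\EE\big[(Z^k_t)^-;G\big]\le C\,\Phi(k)\Big(\PP(G)+\frac{\EE(\kappa\wedge s)}{k^2}\Big).
$$
\end{prop}

To turn expected counts into probabilities, we show that a long interface typically consists of just one block of zeros and one block of ones. For $\xi\subset\ZZ$, let $N(\eta,\xi)$ be the number of pairs $x<y$ of consecutive points of $\xi$ with $\eta(x)=0$ and $\eta(y)=1$. Let $\Lambda_n$ contain each integer with probability $1/n$, independently of the others and of the voter model.

\begin{prop}\label{prop2}
Under the hypotheses of Theorem \ref{thm2}, as $n\to\infty$,
$$
\EE_\nu N(\eta,\Lambda_n)\approx\delta(n)\qquad\textrm{and}\qquad\EE_\nu\big(N(\eta,\Lambda_n)-1\big)^+=o(\delta(n)).
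$$
\end{prop}

The law of the length of such an interface can be read off from a three point function, whose scaling limit solves a Dirichlet problem in a wedge of angle $\pi/3$. The use of a wedge to describe three walkers is classical, see \cite{FG}.

\medskip

Constants $c,C$ are positive, depend only on $p(\cdot)$, and may change from line to line. We shall often use that $\Phi$ is nondecreasing, that $\delta$ is nonincreasing, and that $\psi(y)\le\Phi(y)/y^2$ for $y>0$. If $\sigma^2<\infty$, then $\delta(M)\to0$. We put
$$
J_k(\eta)=\#\{m:\eta(m)=0,\ \eta(m+k)=1\},\qquad k\in\ZZ .
$$
By (\ref{eq:dual}) and Lemma \ref{lemA2}, if $\sigma^2<\infty$ then
\begin{equation}\label{eq:H}
\EE J_k(\eta_t)=\EE(Z^k_t)^-\ \uparrow\ H(k):=k^-+u(k)\qquad\textrm{as }t\to\infty,
\end{equation}
where $u$ is even and $0\le u(k)\le C\Phi(|k|)$.

Propositions \ref{prop1} and \ref{prop2} are proved in Sections \ref{sec:p1} and \ref{sec:p2}, and Theorems \ref{thm2} and \ref{thm3} in Sections \ref{sec:t2} and \ref{sec:t3}. In these four sections $\sigma^2<\infty$, so that $\nu$ exists by \cite{BMV}, and $p(\cdot)$ is not nearest neighbour. Section \ref{sec:t1} contains the proof of Theorem \ref{thm1} and can be read on its own. The facts about random walks that we need are collected in an appendix.

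%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop1}}\label{sec:p1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By the Markov property and (\ref{eq:H}), $\EE[(Z^k_t)^-;G]\le\EE[H(Z^k_s);G]$. We replace $H$ by a function which vanishes at $k$ and is almost superharmonic. Since $\Phi(|j|)\le\Phi(k)(1\vee|j|/k)$, there is a constant $c_1$ such that
$$
u(j)\le c_1\Phi(k)\Big(1+\frac{(j-k)^2}{k^2}\Big)\qquad\textrm{for all }j\in\ZZ,\ k\ge1 .
$$
Put
$$
Q(j)=j^-+5c_1\Phi(k)\frac{(j-k)^2}{k^2},\qquad\varphi=H\wedge Q .
$$
Then $\varphi\ge0$, $\varphi(k)=0$ and $H\le\varphi+c_1\Phi(k)$. Moreover $H(j)\le Q(j)$ for $|j|\le k/2$, because then $(j-k)^2/k^2\ge1/4$.

Let $j\ne0$. If $\varphi(j)=H(j)$, then $L\varphi(j)\le LH(j)=0$ by Lemma \ref{lemA2}. Otherwise $\varphi(j)=Q(j)$ and $|j|>k/2$. As $L$ maps the function $j\mapsto j^-$ to $\psi$, in this case
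$$
L\varphi(j)\le LQ(j)=\psi(j)+\frac{10c_1\sigma^2\Phi(k)}{k^2}\le\frac{C\Phi(k)}{k^2}.
$$
Dynkin's formula now gives
$$
\EE[\varphi(Z^k_s);G]\le\EE\varphi(Z^k_{\kappa\wedge s})\le C\Phi(k)k^{-2}\,\EE(\kappa\wedge s),
$$
and the proposition follows from $H\le\varphi+c_1\Phi(k)$. $\square$

\medskip

We draw two consequences. In both, $\kappa$ is the meeting time of two walks started at adjacent sites, so that by Lemma \ref{lemA1}.\textbf{a}
\begin{equation}\label{eq:kappa}
\PP(\kappa>s)\le C/\sqrt s,\qquad\EE(\kappa\wedge s)\le C\sqrt s .
\end{equation}

\begin{lemma}\label{lem:bdry}
For $k\ge1$ and $t\ge k^2$, the expected cardinalities of the sets
$$
\{m:\eta_t(m)=0,\ \eta_t(m+k)\ne\eta_t(m+k+1)\},\qquad
\{m:\eta_t(m)=1,\ \eta_t(m-k)\ne\eta_t(m-k-1)\}
$$
are at most $C\delta(k)$.
\end{lemma}

\no\textbf{Proof:} Let $\kappa$ be the meeting time of $X^k$ and $X^{k+1}$. If two sites disagree, one of them has opinion $1$ and their walks have not met. By (\ref{eq:dual}), the first expectation is therefore at most $\EE[(Z^k_t)^-+(Z^{k+1}_t)^-;\kappa>k^2]$. Apply Proposition \ref{prop1} and (\ref{eq:kappa}) with $s=k^2$. The second bound follows by reflection. $\square$

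\medskip

The next lemma says that the end points of a long interface are rarely isolated. Let $D(k,\theta)$ be the event that $[r-k,r]$ contains fewer than $\theta k$ ones or $[l,l+k]$ contains fewer than $\theta k$ zeros.

\begin{lemma}\label{lem:dust}
For $k\ge1$ and $0<\theta\le1/4$ we have $\nu(D(k,\theta))\le C\theta^{1/3}\delta(k)$.
\end{lemma}

\no\textbf{Proof:} By reflection it is enough to consider the event $D'$ that $[r-k,r]$ contains fewer than $\theta k$ ones. Fix $s>0$ and partition $\ZZ$ into the classes $\mathcal C(y)=\{x:X^x_s=X^y_s\}$. They are finite, because the set $A_s=\{x:X^x_s=0\}$ has mean size one. By translation invariance, the density of the classes with a given translation invariant property is the same whether each class is counted at its maximum, at its minimum, or at the common position of its walks.

Let $G_y$ be the event that $y=\max\mathcal C(y)$ and that $\mathcal C(y)$ has fewer than $\theta k$ points or has diameter larger than $k$. Since $\eta_t$ is constant on classes, $\eta_t\in D'$ implies that $G_r$ occurs. It also implies that $\eta_t(r-j)=0$ for at least $k/4$ integers $j\in[k/2,k]$. On $G_j$ the walks $X^j$ and $X^{j+1}$ have not met by time $s$. Hence for $t\ge s$, by (\ref{eq:dual}), Proposition \ref{prop1} and (\ref{eq:kappa}),
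\begin{equation}\label{eq:dust}
\PP(\eta_t\in D')\le\frac4k\sum_{k/2\le j\le k}\EE\big[(Z^j_t)^-;G_j\big]\le C\Phi(k)\Big(\PP(G_0)+\frac{\sqrt s}{k^2}\Big).
\end{equation}

Let $\mu=\sum_xxp(x)$. If a class has diameter larger than $k$, then its maximum or its minimum $y$ satisfies $|X^y_s-y-\mu s|>k/2$. With $\kappa$ the meeting time of $X^0$ and $X^1$, optional stopping gives
$$
\EE\big[(X^0_s-\mu s)^2;\,0=\max\mathcal C(0)\big]\le\EE\big(X^0_{\kappa\wedge s}-\mu(\kappa\wedge s)\big)^2=\sigma^2\EE(\kappa\wedge s)\le C\sqrt s ,
$$
and similarly for the minimum. Therefore
$$
\PP(G_0)\le C\sqrt s/k^2+\PP(0<|A_s|<\theta k).
$$
Now $|A_s|$ is distributed as the number of ones at time $s$ in a voter model started from a single one. Until it vanishes, this number jumps by $+1$ and by $-1$ at equal rates, each at least $1-p(0)$. A simple random walk started at $1$ visits each positive level on average twice before hitting $0$. So $\int_0^\infty\PP(0<|A_s|<\theta k)\,ds\le C\theta k$, and there is an $s\le\theta^{2/3}k^2$ for which $\PP(0<|A_s|<\theta k)\le C\theta^{1/3}/k$. Use this $s$ in (\ref{eq:dust}) and let $t\to\infty$. $\square$

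%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop2}}\label{sec:p2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The first assertion follows from (\ref{eq:nu}), (\ref{eq:H}) and the relation $u\approx\Phi$ of Lemma \ref{lemA2}, since
$$
\EE_\nu N(\eta,\Lambda_n)=\sum_{k\ge1}n^{-2}(1-1/n)^{k-1}u(k).
$$
For the second we follow the set $\xi_s=\{X^x_s:x\in\Lambda_n\}$, whose law is translation invariant. Counting classes at their maximum, as in the previous proof, we see that its density satisfies
$$
\rho(s):=\PP(0\in\xi_s)\le\frac1n\wedge\PP(Z^1_s\ne0)\le\frac1n\wedge\frac C{\sqrt s}.
$$
Let $d_s(x)=\PP(0\in\xi_s,\ \xi_s\cap[1,x]\ne\emptyset)$. We first show that close pairs and triples are rare.

\begin{lemma}\label{lem:close}
For all positive integers $x$ and $n$,
$$
\int_0^\infty d_s(x)\,ds\le\frac{Cx(x\wedge n)}n\qquad\textrm{and}\qquad
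\int_0^\infty\PP\big(|\xi_s\cap[1,x]|\ge3\big)\,ds\le\frac{Cx^4}{n^{3/2}} .
$$
\end{lemma}

\no\textbf{Proof:} As in Bramson and Griffeath \cite{BG}, close pairs force the density to drop. By Lemma \ref{lemA1}.\textbf{a} we can take $h=Cx^2$ such that two walks at distance at most $x$ meet within time $h$ with probability at least $1/2$. Count each point of $\xi_{s+h}$ at the largest point of $\xi_s$ leading to it. A point which coalesces with its right neighbour is not counted, so $\rho(s+h)\le\rho(s)-d_s(x)/2$. Integrating,
\begin{equation}\label{eq:drop}
\int_{s_0}^\infty d_s(x)\,ds\le2\int_{s_0}^{s_0+h}\rho(s)\,ds .
\end{equation}
The case $s_0=0$ gives the first bound.

The integrand in the second bound is at most $x\,d_s(x)$, so by (\ref{eq:drop}) the times $s\ge n^3$ contribute at most $Cx^3n^{-3/2}$. If three given sites of $[1,x]$ belong to $\xi_s$, they are the end points of three walks which start at distinct points of $\Lambda_n$ and do not meet. Sum over the starting points and reverse time. The probability is then at most $n^{-3}$ times the probability that three independent walks with kernel $p(-\cdot)$, started at the given sites, do not meet by time $s$. So it is at most $Cxn^{-3}s^{-1/2}$. Summing over the sites and integrating over $s\le n^3$ gives $Cx^4n^{-3/2}$. $\square$

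\medskip

Fix $t$ and put $N_s=N(\eta_{t-s},\xi_s)$, so that $N_0=N(\eta_t,\Lambda_n)$ and $N_t=0$. Up to time $t$ the interface stays in a finite random interval, and only finitely many marks involve this interval. So $N_s$ changes finitely many times, and only at marks.

Consider a mark of $\mathcal N^{z,z'}$ at time $t-s$. Write $\eta=\eta_{(t-s)-}$ and $\xi=\xi_{s-}$. The mark does not change $N_s$ unless $z\in\xi$. In that case let $z_-<z<z_+$ be the neighbours of $z$ in $\xi$, and consider the word obtained by reading $\eta$ along $\xi\setminus\{z\}$. Just before and just after dual time $s$, we are counting the occurrences of $01$ in this word with the letter $\eta(z')$ inserted. Before, it is inserted at position $z$. After, it is inserted at position $z'$, unless that position is already occupied. Inserting a letter adds one occurrence if the letter differs from both its neighbours, and none otherwise. Hence $(N_s-1)^+$ decreases by at most one, and it decreases only if $N(\eta,\xi\setminus\{z\})\ge1$ and either
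\begin{equation}\label{eq:piv}
z'<z_-\quad\textrm{and}\quad\eta(z')\ne\eta(z_-),
\end{equation}
or $z'>z_+$ and $\eta(z')\ne\eta(z_+)$.

Thus $(N_0-1)^+$ is at most the number of marks of these two kinds. By reflection we need only treat the first kind. By the Mecke formula for Poisson processes, their expected number is
\begin{equation}\label{eq:mecke}
\int_0^t\EE\sum_{z\in\xi_s}\ \sum_{z'<z_-}p(z'-z)\,\one\big\{\eta_{t-s}(z')\ne\eta_{t-s}(z_-),\ N(\eta_{t-s},\xi_s\setminus\{z\})\ge1\big\}\,ds .
\end{equation}
Here $\eta_{t-s}$ and $\xi_s$ are independent. We fix positive integers $R,R'$ and bound the conditional expectation given $\eta_{t-s}=\eta$.

\medskip

\no\textbf{Case 1: $W(\eta)>R$.} We drop the condition on $N$. Let $I=J_1+J_{-1}$, so that $\#\{m:\eta(m-j)\ne\eta(m)\}\le jI(\eta)$. Let $g_s(y)$ be the probability that $0$ and $y$ are consecutive points of $\xi_s$. The conditional expectation is at most
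$$
I(\eta)\sum_{y,j\ge1}g_s(y)\,j\,p(-y-j)\le I(\eta)\sum_{y\ge1}g_s(y)\psi(y)\le I(\eta)\sum_{x\ge1}\bar p(x)\,d_s(x),
$$
where we used $\psi(y)=\sum_{x>y}\bar p(x)$. Note that $\sum_{x\ge1}\bar p(x)\,x(x\wedge n)\le\Phi(n)$. By (\ref{eq:nu}) and Lemma \ref{lem:close}, this case contributes at most $C\,\EE_\nu[I;W>R]\,\delta(n)$ to (\ref{eq:mecke}).

\medskip

\no\textbf{Case 2: $W(\eta)\le R$.} The condition on $N$ requires two points of $\xi_s\setminus\{z\}$ in $[l,r]$, and (\ref{eq:piv}) requires $z'\le r$ and $z>l$. The pairs $(z,z')$ with $z>r+R'$ have total rate at most $\psi(R')$. The others have total rate at most $R+R'$, and require three points of $\xi_s$ in $[l,r+R']$. So the conditional expectation is at most
$$
R\,d_s(R)\,\psi(R')+(R+R')\,\PP\big(|\xi_s\cap[1,R+R']|\ge3\big).
$$

\medskip

We integrate this with Lemma \ref{lem:close}, add the two cases and let $t\to\infty$, to obtain
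$$
\EE_\nu\big(N(\eta,\Lambda_n)-1\big)^+\le C\,\EE_\nu[I;W>R]\,\delta(n)+\frac{CR^3\psi(R')}n+\frac{C(R+R')^5}{n^{3/2}} .
$$
We have $\delta(n)\ge\sigma^2/n$, and $\EE_\nu I=1+2u(1)<\infty$. Divide by $\delta(n)$ and let $n\to\infty$, then $R'\to\infty$, and finally $R\to\infty$. $\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm2}}\label{sec:t2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By (\ref{eq:nu}) it is enough to estimate $\nu(W>M)$. We start with the upper bound. If $W>4M$, the block $[l+M,l+2M)$ lies to the left of the block $(r-2M,r-M]$. Each residue class modulo $M$ has one site in each block. If its left site has opinion $0$ and its right site has opinion $1$, the class contributes to $J_M$. Therefore
$$
M\,\one_{W>4M}\le J_M+\sum_{k=M}^{2M-1}\big(\one_{\eta(r-k)=0}+\one_{\eta(l+k)=1}\big).
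$$
Let $t\ge4M^2$. Since $\eta(r)\ne\eta(r+1)$ and $\eta(l)\ne\eta(l-1)$, Lemma \ref{lem:bdry} bounds the expectation at time $t$ of each indicator in the sum by $C\delta(M)$. Also $\EE J_M(\eta_t)\le C\Phi(M)$ by (\ref{eq:H}). Hence $\PP(W_t>4M)\le C\delta(M)$. This argument does not use the existence of $\nu$, so it is also a new proof of tightness. Letting $t\to\infty$ and changing the constant,
\begin{equation}\label{eq:upper}
\nu(W>M)\le C\delta(M),\qquad M\ge1 .
\end{equation}

For the lower bound take $n=AM$, where $A$ is a positive integer, and write $N=N(\eta,\Lambda_n)$. For large $M$, Proposition \ref{prop2} gives
$$
\PP_\nu(N\ge1)=\EE_\nu N-\EE_\nu(N-1)^+\ge c\,\delta(n)\ge c\,\delta(M)/A .
$$
On the other hand $N\ge1$ requires two points of $\Lambda_n$ in $[l,r]$, and (\ref{eq:upper}) implies $\EE_\nu[W^2;W\le M]\le CM\Phi(M)$. Thus
$$
\PP_\nu(N\ge1)\le\nu(W>M)+n^{-2}\,\EE_\nu[W^2;W\le M]\le\nu(W>M)+C\delta(M)/A^2 .
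$$
The constants do not depend on $A$, and a large enough $A$ completes the proof. $\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm3}}\label{sec:t3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Psi(M)$ denote the right hand side of \textbf{(a)} or of \textbf{(b)}, as the case may be. It is enough to show that every sequence of integers $M\to\infty$ has a subsequence along which $\nu(W>M)/\Psi(M)\to1$. We therefore pass to subsequences freely. The first three lemmas identify the scaling limits of the two and three point functions.

\begin{lemma}\label{lem:v}
There are $c_0,c_\infty\ge0$ and a locally bounded $w\ge0$ on $(0,\infty)$ with $\int(y\wedge1)w(y)\,dy<\infty$ such that, along a subsequence,
$$
\frac{u(\lfloor xM\rfloor)}{\Phi(M)}\to v(x):=c_0+c_\infty x+\int_0^\infty(y\wedge x)\,w(y)\,dy\qquad\textrm{for all }x>0,
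$$
and $\Psi(M)/\delta(M)\to\lambda(1)$, where
$$
\lambda(x):=\frac{3\sqrt3\,c_0}{\pi x}+c_\infty+\int_0^\infty K(y/x)\,w(y)\,dy .
$$
\end{lemma}

\no\textbf{Proof:} We use Lemma \ref{lemA2}.\textbf{c}. In case \textbf{(a)} take $c_0=\lim u(M)/\Phi(M)$, $c_\infty=0$ and $w=0$. In case \textbf{(b)} put
$$
w_M(y)=\frac{M^2\psi(My)}{\sigma^2\Phi(M)}\le\frac{1\vee y}{\sigma^2y^2}.
$$
Then $u(\lfloor xM\rfloor)/\Phi(M)\sim\int(y\wedge x)w_M(y)\,dy$ and $\Psi(M)/\delta(M)=\int K(y)w_M(y)\,dy$. The measures $(y\wedge1)w_M(y)\,dy$ have bounded mass, so along a subsequence they converge weakly on the compact space $[0,\infty]$. By the bound on $w_M$, the limit consists of atoms $c_0$ and $c_\infty$ at $0$ and $\infty$ and of a density $(y\wedge1)w(y)$ with $w$ locally bounded. The function $(y\wedge x)/(y\wedge1)$ is continuous on $[0,\infty]$. So is $K(y)/(y\wedge1)$, apart from an integrable singularity at $1$, near which the $w_M$ are uniformly bounded. Both limits follow. $\square$

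\medskip

For $j,k\in\ZZ$ define
$$
U(j,k)=\EE_\nu\,\#\{m:\eta(m)=\eta(m+j)=0,\ \eta(m+j+k)=1\}.
$$
Let $\mathcal Q=[0,\infty)^2\setminus\{(0,0)\}$. We identify $(\alpha,\beta)\in\mathcal Q$ with the point $z=\alpha+\beta e^{i\pi/3}$ of the wedge $0\le\arg z\le\pi/3$.

\begin{lemma}\label{lem:U}
Along a further subsequence, $U(\lfloor\alpha M\rfloor,\lfloor\beta M\rfloor)/\Phi(M)$ converges locally uniformly on $\mathcal Q$ to a continuous function $U_\infty(\alpha,\beta)$. The function
$$
\Theta(\alpha,\beta)=U_\infty(\alpha,\beta)-U_\infty(\beta,\alpha)
$$
is harmonic in $z$ inside the wedge, is $O(1+|z|)$, and satisfies $\Theta(x,0)=-v(x)$ and $\Theta(0,x)=v(x)$.
\end{lemma}

\no\textbf{Proof:} For $j,k\ge0$ we have $0\le U(j,k)\le u(j+k)$, $U(j,0)=0$ and $U(0,k)=u(k)$. Moving one of the two outer sites by one step and using Lemma \ref{lem:bdry}, we get for $j+k\ge1$
$$
|U(j+1,k)-U(j,k)|+|U(j,k+1)-U(j,k)|\le C\delta(j+k).
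$$
The Arzel\`a--Ascoli theorem now gives everything except harmonicity.

Let $e_1=(-1,0)$, $e_2=(1,-1)$ and $e_3=(0,1)$. While three dual walks are at distinct sites, their pair of gaps has generator
$$
\mathcal Lf=\sum_xp(x)\sum_{q=1}^3\big[f(\cdot+xe_q)-f\big].
$$
By duality and the invariance of $\nu$, the function $U\ge0$ is invariant under the semigroup of the gaps of three coalescing walks. Conditioning on the first jump gives $\mathcal LU(j,k)=0$ for $j,k\ge1$.

Let $U^0(j,k)=(k\vee(j+k))^-$ be the corresponding count for $\eta_0$. For $j,k\ge1$ we have $\mathcal LU^0(j,k)=\sum_xp(x)(j+k+x)^-$, which is symmetric in $(j,k)$. Moreover, on all of $\ZZ^2$,
\begin{equation}\label{eq:UU}
|U(j,k)-U^0(j,k)|\le u(j)+u(k)+u(j+k).
\end{equation}
Indeed, if $k\vee(j+k)\ge0$, then $U^0=0$ and $U\le u(k\vee(j+k))$. Otherwise we may drop the condition at the rightmost of the two zeros at a cost of at most $u(j)$, and what remains is $H(k\vee(j+k))=U^0+u(k\vee(j+k))$.

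Take $\phi\in C_c^\infty((0,\infty)^2)$ with $\phi(\alpha,\beta)=-\phi(\beta,\alpha)$, and put $\phi_M=\phi(\cdot/M)$. By the above, $\sum_{\ZZ^2}\phi_M\,\mathcal L(U-U^0)=0$. After summation by parts this reads $\sum_xp(x)\,T_M(x)=0$, where
$$
T_M(x)=\frac1{\Phi(M)}\sum_{\ZZ^2}(U-U^0)\sum_{q=1}^3\big[\phi_M(\cdot-xe_q)-\phi_M\big].
$$
The inner sum vanishes outside a set of $O(M^2)$ points, on which $|U-U^0|=O(\Phi(M)(1+|x|/M))$ by (\ref{eq:UU}). Since $e_1+e_2+e_3=0$, the inner sum is $O(1\wedge x^2/M^2)$. Hence $T_M(x)=O(x^2)$ uniformly in $M$. For fixed $x$, Taylor's formula gives
$$
T_M(x)\to x^2\iint U_\infty\,\mathcal A\phi\,d\alpha\,d\beta,\qquad\mathcal A=\partial_\alpha^2-\partial_\alpha\partial_\beta+\partial_\beta^2 .
$$
By dominated convergence, $\iint U_\infty\mathcal A\phi=0$ for every antisymmetric $\phi$. As $\mathcal A$ is symmetric in the two variables, this says that $\mathcal A\Theta=0$ in the sense of distributions. In the variable $z$ the operator $\mathcal A$ is $3/4$ times the Laplacian, and Weyl's lemma finishes the proof. $\square$

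\begin{lemma}\label{lem:der}
The function $\lambda$ is continuous, and for $x>0$
$$
\lim_{\beta\downarrow0}\frac{\Theta(x,\beta)-\Theta(x,0)}\beta=\lambda(x).
$$
\end{lemma}

\no\textbf{Proof:} The maximum principle holds for harmonic functions which are continuous on $\mathcal Q$ and $O(1+|z|)$. To see this, compare with small multiples of $\mathrm{Re}[(e^{-i\pi/6}z)^2+(e^{-i\pi/6}z)^{-2}]\ge(|z|^2+|z|^{-2})/2$. So $\Theta$ is determined by its boundary values, and we can write it down.

For $-\pi/3<\arg\zeta<0$ let $F(\zeta)=\int_0^\zeta(1-s^6)^{-1}ds$. Integrating along rays, from $0$ or from $\infty$, we find
\begin{equation}\label{eq:F}
|F(\zeta)|\le C\,(|\zeta|\wedge1)\Big(1+\log^+\frac1{|1-|\zeta||}\Big).
\end{equation}
Put $F_0(y)=\mathrm{p.v.}\int_0^y(1-s^6)^{-1}ds$. The residue at $1$ is $-1/6$, so for $y\ne1$ the boundary values of $F$ are
$$
F(y)=F_0(y)-\frac{i\pi}6\one_{y>1},\qquad F(e^{-i\pi/3}y)=e^{-i\pi/3}\Big(F_0(y)+\frac{i\pi}6\one_{y>1}\Big).
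$$
For $y>0$ define
$$
\Theta_y(z)=\frac6\pi\,\mathrm{Im}\int_0^zF(y/\zeta)\,d\zeta .
$$
This function is harmonic, continuous on $\mathcal Q$ and $O(|z|)$. It equals $-(y\wedge x)$ at $(x,0)$ and $y\wedge x$ at $(0,x)$. By the maximum principle $|\Theta_y|\le y\wedge(\alpha+\beta)$, and then, by the same principle,
$$
\Theta=c_0\Big(\frac6\pi\arg z-1\Big)+c_\infty(\beta-\alpha)+\int_0^\infty\Theta_y\,w(y)\,dy .
$$
At $(x,0)$ we have $\partial_\beta\arg z=\sqrt3/(2x)$. Also $\partial_\beta\Theta_y=\frac6\pi\mathrm{Im}\big(e^{i\pi/3}F(y/z)\big)$, which tends to $K(y/x)$ as $z\to x\ne y$. By (\ref{eq:F}) and the properties of $w$, the functions $y\mapsto F(y/z)w(y)$ are uniformly integrable, with a common integrable bound near $0$ and $\infty$, when $z$ stays in a compact subset of $\mathcal Q$. Hence $\partial_\beta\Theta$ extends continuously to the side $\beta=0$, with value $\lambda(x)$ at $(x,0)$. $\square$

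\medskip

We now relate $\Theta$ to the interface size. For $j,k\ge1$ let $S_{j,k}(\eta)$ be the number of $m$ at which $\eta$ reads $0,0,1$ on the sites $m,m+j,m+j+k$, plus the number of $m$ at which it reads $1,0,1$ on the sites $m-k,m,m+j$. Then
\begin{equation}\label{eq:ES}
\EE_\nu S_{j,k}=U(j,k)+U(0,j)-U(k,j).
\end{equation}
If the interface of a configuration consists of $b_0$ zeros followed by $b_1$ ones, then
\begin{equation}\label{eq:S}
k\,\one\{b_0\wedge b_1\ge k,\ b_0+b_1\ge j+k\}\le S_{j,k}\le k\,\one\{b_0+b_1>j\}.
\end{equation}
To check this, place the zeros at $1,\dots,b_0$ and let $b=(b_0-j)^+$. The first pattern requires $(b-k)^+<m\le b$, and the second requires $b<m\le k$. These are $k$ possibilities in all. All of them occur under the condition on the left of (\ref{eq:S}), and none occurs if $b_0+b_1\le j$.

We reduce to such configurations by sampling. For $n\le M$ we have $\delta(n)\le(M/n)\delta(M)$. By Proposition \ref{prop2} we can thus choose $n=n(M)$, with $n/M\to0$ slowly enough, so that $N=N(\eta,\Lambda_n)$ satisfies
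\begin{equation}\label{eq:N2}
\EE_\nu(N-1)^+=o(\delta(M)).
\end{equation}
Let $\hat\eta(x)$ be the value of $\eta$ at the largest point of $\Lambda_n$ not exceeding $x$. Fix $\alpha,\beta>0$ and put $j=\lfloor\alpha M\rfloor$, $k=\lfloor\beta M\rfloor$. Since $\Lambda_n$ is translation invariant and independent of $\eta$, the mean of $S_{j,k}(\hat\eta)$ is the expectation of the right hand side of (\ref{eq:ES}) with randomly perturbed arguments. The arguments remain nonnegative, and the perturbations are $O(n)=o(M)$ in $L^1$. By Lemma \ref{lem:U} and the bound $U(j',k')\le C\Phi(M)(1+(j'+k')/M)$, they change the mean by $o(\Phi(M))$. Next, $S_{j,k}(\hat\eta)=0$ on $\{N=0\}$, while on $\{N\ge2\}$
$$
S_{j,k}(\hat\eta)\le J_k(\hat\eta)+J_{-k}(\hat\eta)\le k(2N+1)\le5k(N-1).
$$
By (\ref{eq:N2}) we conclude that
\begin{equation}\label{eq:main}
\frac{\EE_\nu[S_{j,k}(\hat\eta);N=1]}{k\,\delta(M)}\to\frac{\Theta(\alpha,\beta)-\Theta(\alpha,0)}\beta .
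\end{equation}
On $\{N=1\}$ the configuration $\hat\eta$ is of the form considered in (\ref{eq:S}), with $b_0+b_1=W(\hat\eta)$. Fix $0<\eps<1/4$.

\medskip

\no\textbf{Lower bound.} Let $\Gamma$ be the distance from $r$ to the first point of $\Lambda_n$ in $(r,\infty)$. Then $W(\hat\eta)\le W(\eta)+\Gamma$. Since $N$ depends only on $\eta$ and $\Lambda_n\cap[l,r]$, it is independent of $\Gamma$, and
$$
\PP_\nu(N\ge1,\ \Gamma>\eps M)\le C\delta(n)\,e^{-\eps M/n}=o(\delta(M)).
$$
Take $\alpha=1+\eps$. The second inequality in (\ref{eq:S}) shows that the left hand side of (\ref{eq:main}) is at most $\nu(W>M)/\delta(M)+o(1)$. Letting $\beta\to0$ and then $\eps\to0$, Lemma \ref{lem:der} gives $\liminf\nu(W>M)/\delta(M)\ge\lambda(1)$.

\medskip

\no\textbf{Upper bound.} Let $k'=\lfloor\eps M\rfloor$ and $0<\theta\le1/4$. Suppose that $W(\eta)>M$ and $\eta\notin D(k',\theta)$. With conditional probability $1-o(1)$, uniformly in such $\eta$, the set $\Lambda_n$ meets the first third and the last third of the zeros in $[l,l+k']$, and likewise of the ones in $[r-k',r]$. When this happens we have $N\ge1$. If moreover $N=1$, then $b_0\wedge b_1\ge\theta k'/3$ and $b_0+b_1\ge(1-2\eps)M$. Take $\alpha=1-3\eps$ and $\beta=\theta\eps/4$. For large $M$, the first inequality in (\ref{eq:S}) then gives $S_{j,k}(\hat\eta)\ge k$. By (\ref{eq:N2}), (\ref{eq:main}) and Lemma \ref{lem:dust},
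$$
\limsup\frac{\nu(W>M)}{\delta(M)}\le\frac{\Theta(\alpha,\beta)-\Theta(\alpha,0)}\beta+\frac{C\theta^{1/3}}\eps .
$$
The right hand side tends to $\lambda(1)$ when $\theta\to0$ and then $\eps\to0$.

\medskip

Along our subsequence, both $\nu(W>M)/\delta(M)$ and $\Psi(M)/\delta(M)$ therefore tend to $\lambda(1)$. This number is positive by Theorem \ref{thm2}, and the proof is complete. $\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm1}}\label{sec:t1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The sufficiency of a finite second moment is the theorem of \cite{BMV}, proved again in Section \ref{sec:t2}. Suppose now that $\sum_xx^2p(x)=\infty$. By the discussion preceding (\ref{eq:nu}), we have to show that the mean return time to $\hh$ is infinite.

Let $T$ be the hitting time of $\hh$, let $\zeta_x$ be the configuration whose set of ones is $(-\infty,0]\cup\{x\}$, and put
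$$
V(x)=\sum_z(z^2\wedge x^2)\,p(z).
$$

\begin{lemma}\label{lem:life}
For every integer $x\ge8$ and every $t\le x^2/(128V(x))$, the voter model started from $\zeta_x$ satisfies $\PP(T>t)\ge1/(2x)$.
\end{lemma}

\no\textbf{Proof:} Let $b=\sum_{|z|\le x}zp(z)$, and consider for the dual walks started at time $t$ the events
$$
G_y=\Big\{\sup_{s\le t}|X^y_s-y-bs|\le x/8\Big\}.
$$
We separate the jumps longer than $x$ and apply Doob's inequality to the others. This gives
$$
\PP(G_y^c)\le t\sum_{|z|>x}p(z)+\frac{64\,t}{x^2}\sum_{|z|\le x}z^2p(z)\le\frac{64\,tV(x)}{x^2}\le\frac12 .
$$
Choose an integer $m$ with $|m+bt-x/2|\le1/2$, and let $G'_y=G_y\cap\{X^y_t=x\}$. For all $s\le t$ we have
$$
\Big|X^m_s+b(t-s)-\frac x2\Big|\le\frac x8+\frac12\ \textrm{ on }G_m,\qquad
\big|X^y_s+b(t-s)-x\big|\le\frac x4\ \textrm{ on }G'_y .
$$
So the two events confine the walks to disjoint space-time regions. Since the walks are independent until they meet, $\PP(G_m\cap G'_y)=\PP(G_m)\PP(G'_y)$. On this intersection $X^m_s<X^y_s$ for all $s\le t$, while $\zeta_x(X^m_t)=0$ and $\zeta_x(X^y_t)=1$. Thus at every time in $[0,t]$ there is a zero to the left of a one, and $T>t$.

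By translation invariance, $\sum_y\PP(G'_y)=\PP(G_0)\ge1/2$. The event $G'_y$ is empty unless $|x-y-bt|\le x/8$, which leaves at most $x/4+1\le x/2$ values of $y$. For one of them $\PP(G'_y)\ge1/x$, and the lemma follows. $\square$

\medskip

Integrating over $t$, the mean of $T$ starting from $\zeta_x$ is at least $x/(256V(x))$. The same holds starting from the reflection of $\zeta_x$. From $\hh$ the chain jumps to $\zeta_x$ at rate $\sum_{z\le-x}p(z)$, and to its reflection at rate $\sum_{z\ge x}p(z)$. The total rate of leaving $\hh$ is finite. Since $V(x)-V(x-1)=(2x-1)\bar p(x)$, the mean return time to $\hh$ is at least
$$
c\sum_{x\ge8}\frac{x\,\bar p(x)}{V(x)}\ge\frac c2\sum_{x\ge8}\frac{V(x)-V(x-1)}{V(x)} .
$$
In the last series, the terms with $x_0<x\le x_1$ add up to at least $1-V(x_0)/V(x_1)$. As $V(x)\to\infty$, every tail of the series is at least one. So the series diverges, and the chain is not positive recurrent. $\square$

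\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Facts on Random Walks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here $\sigma^2<\infty$. Until its absorption, $Z^k$ jumps at rate $2$ according to $\tilde p$. We quote the following facts. Part \textbf{(a)} is in \cite[Lemma A.1]{BMV}, and part \textbf{(b)} is in \cite[Sections 28 and 29]{Spi}.

\begin{lemma}\label{lemA1}
\begin{enumerate}
\item[\textbf{(a)}] For all $k\in\ZZ$ and $s>0$, $\PP(Z^k_s\ne0)\le C|k|/\sqrt s$.
\item[\textbf{(b)}] The potential kernel is even, is positive away from $0$, and satisfies $a(k+1)-a(k)\to\sigma^{-2}$ as $k\to\infty$. The expected time spent by $Z^k$ at $y\ne0$ is $\frac12(a(k)+a(y)-a(k-y))$.
\end{enumerate}
\end{lemma}

Define $u(k)=\EE\int_0^\infty\psi(Z^k_s)\one_{Z^k_s\ne0}\,ds$, which is even, and $H(k)=k^-+u(k)$.

\begin{lemma}\label{lemA2}
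\begin{enumerate}
\item[\textbf{(a)}] We have $u(k)\le C\Phi(k)$ for $k\ge1$. If $p(\cdot)$ is not nearest neighbour, then $u(k)\approx\Phi(k)$.
\item[\textbf{(b)}] $\EE(Z^k_t)^-$ increases to $H(k)$ as $t\to\infty$, and $LH(k)=0$ for $k\ne0$.
\item[\textbf{(c)}] As $k\to\infty$, we have $u(k)\to\sum_{y\ge1}a(y)\psi(y)$ if $\sum_x|x|^3p(x)<\infty$, and $u(k)\sim\sigma^{-2}\int_0^\infty(y\wedge k)\psi(y)\,dy$ otherwise.
\end{enumerate}
\end{lemma}

\no\textbf{Proof:} Grouping $y$ with $-y$ in Lemma \ref{lemA1}.\textbf{b}, we have for $k\ge1$
$$
u(k)=\sum_{y\ge1}\Big[a(k)+a(y)-\frac{a(k-y)+a(k+y)}2\Big]\psi(y).
$$
With $m=k\wedge y$ and $m'=k\vee y$, the bracket equals
$$
a(m)+\tfrac12\big(a(m')-a(m'-m)\big)-\tfrac12\big(a(m'+m)-a(m')\big).
$$
Since the increments of $a$ converge, this is at most $Cm$, and it is $a(m)+o(m)$ uniformly in $y$ as $k\to\infty$. Since $a(m)/m$ is positive and tends to $\sigma^{-2}$, we get
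\begin{equation}\label{eq:u}
u(k)=(1+o(1))\sum_{y\ge1}\frac{a(y)}y\,(y\wedge k)\,\psi(y).
\end{equation}
For $|x|\ge2$ the sum $\sum_{y\ge1}(y\wedge k)(|x|-y)^+$ lies between two constant multiples of $x^2(|x|\wedge k)$. This proves \textbf{(a)}.

The first case of \textbf{(c)} follows from (\ref{eq:u}) by monotone convergence. In the second case the sum in (\ref{eq:u}) tends to infinity, so bounded values of $y$ are negligible. We may then replace $a(y)/y$ by $\sigma^{-2}$ and, $\psi$ being monotone, the sum by an integral.

Finally, $(j+x)^-+(j-x)^--2j^-=(|x|-|j|)^+$, so $L$ maps $j\mapsto j^-$ to $\psi$. Dynkin's formula gives $\EE(Z^k_t)^-=k^-+\EE\int_0^t\psi(Z^k_s)\one_{Z^k_s\ne0}\,ds$. Conditioning on the first jump gives $Lu(k)=-\psi(k)$ for $k\ne0$. This proves \textbf{(b)}. $\square$

\end{document}
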